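\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{An Almost Sure Expansion for Extreme Level Sets\\ in Branching Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limiting extremal process of branching Brownian motion has about $C_\star Zv\e^{\sqrt2v}$ points above height $-v$, where $Z$ is the limit of the derivative martingale. This is known to hold almost surely, and the fluctuations at a single level are known to be asymptotically $1$-stable in law. We prove an almost sure expansion of this count with relative error $O(v^{-2+\eps})$. Its fluctuating term is the integral of an explicit kernel against one $1$-stable L\'evy process, the same for all levels. The expansion remains valid in windows of polynomially small width. It yields a functional limit theorem for the fluctuations, an integral test for their upper envelope, and their lower envelope up to an additive $o(1)$. The proofs rest on a decomposition of the extremal process at a fixed barrier.
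\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Results}
\subsection{Introduction}
The subject of this paper is the number of particles near the maximum of a branching Brownian motion (BBM). In this process particles move as independent standard Brownian motions and split in two at rate $1$, starting from one particle at the origin. Write $L_t$ for the population at time $t$ and $h_t(x)$ for the height of $x\in L_t$. With $m_t:=\sqrt2t-\frac{3}{2\sqrt2}\log(t\vee1)$, the extremal process and the derivative martingale are
\[
\cE_t:=\sum_{x\in L_t}\delta_{h_t(x)-m_t}\,,\qquad
Z_t:=C_\diamond\sum_{x\in L_t}\big(\sqrt2t-h_t(x)\big)\e^{\sqrt2(h_t(x)-\sqrt2t)}\,.
\]
Lalley and Sellke~\cite{LS} proved that $Z_t$ tends almost surely to some $Z\in(0,\infty)$. By the work of A\"id\'ekon et al.~\cite{ABBS} and Arguin et al.~\cite{ABK}, for a suitable value of the constant $C_\diamond>0$,
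\begin{equation}\label{e:cox}
(\cE_t,Z_t)\Longrightarrow(\cE,Z)\,,\qquad \cE=\sum_{k\ge1}\cC^k(\cdot-u^k)\,.
\end{equation}
Given $Z$, the $u^k$ form a Poisson point process of intensity $Z\e^{-\sqrt2u}\dd u$. The clusters $\cC^k$ are i.i.d.\ point processes, independent of $Z$ and of $(u^k)$.

The main theorem of Cortines, Hartung and Louidor~\cite{CHL}, conjectured by Brunet and Derrida~\cite{BD}, states that
\begin{equation}\label{e:CHL}
\frac{\cE([-v,\infty))}{C_\star Zv\e^{\sqrt2v}}\longrightarrow1\qquad\text{in probability as }v\to\infty\,.
\end{equation}
It has since been sharpened in two directions. Mytnik, Roquejoffre and Ryzhik~\cite{MRR} used PDE methods to show that $C_\star=1/(\sqrt\pi C_\diamond)$ and that
\begin{equation}\label{e:MRR}
\frac{\cE([-v,\infty))}{C_\star Z\e^{\sqrt2v}}-v-\sqrt2\log v
\end{equation}
converges in law, given $Z$, to a $1$-stable variable. Hartung, Louidor and Wu found a probabilistic proof of the stable limit, with an implicit centering~\cite{HLW2}. In the other direction, they showed that~\eqref{e:CHL} holds almost surely~\cite{HLW1}.

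These results do not describe~\eqref{e:MRR} as a function of $v$. They give neither its joint law at several levels nor its size along a realization, beyond the bound $o(v)$. We determine this function almost surely, up to an error $O(v^{-1+\eps})$.

\subsection{Results}
Throughout, $C$ and $c$ are positive deterministic constants which may change from line to line. The constant in an almost sure bound $O(\cdot)$ may be random. A bound containing $\eps$ is asserted for every small $\eps>0$, with constants that depend on $\eps$.

\subsubsection{Extreme Level Sets}
Let $S=(S_s)_{s\ge0}$ be the spectrally positive $1$-stable L\'evy process with $\E\e^{-\lambda S_s}=\e^{s\lambda\log\lambda}$. Let
\[
g_v(s):=\frac{v}{\sqrt{2\pi s^3}}\,\e^{-v^2/(2s)}
\]
be the density of the passage time of a Brownian motion at level $v>0$. We set
\begin{equation}\label{e:Xi}
Y(v):=\int_0^\infty g_v(s)\,\dd S_s=-\int_0^\infty S_s\,\partial_sg_v(s)\,\dd s\,,\qquad \Xi(v):=Y(v)-2\log v-c_1\,,
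\end{equation}
where $c_1:=\frac12(1+3\gamma+\log16\pi)$ and $\gamma$ is Euler's constant. As shown in Subsection~\ref{ss:stable}, the process $\Xi$ is smooth, its law is invariant under $v\mapsto cv$, and each $\Xi(v)$ has the law of $S_1$. We also need
\begin{equation}\label{e:k0}
D:=\frac{\sqrt2Z}{C_\diamond}\,,\qquad k_0:=\lim_{\lambda\downarrow0}\Big(\frac{1-\E\e^{-\lambda D}}{\lambda}+\log\lambda\Big)\,,\qquad \Gamma:=\log(2D)+k_0+\frac{3\gamma-1}{2}\,.
\end{equation}
The constant $k_0$ is familiar from the tail of the critical F-KPP traveling wave, and its existence is rederived in Subsection~\ref{ss:coupling}. With $C_\star:=1/(\sqrt\pi C_\diamond)$, put
\[
\Psi(v):=C_\star Z\e^{\sqrt2v}\Big(v+\sqrt2\log v+\frac{\Gamma+\Xi(v)}{\sqrt2}\Big)\,.
\]

\begin{thm}\label{t:main}
The pair $(\cE,Z)$ and the process $S$ can be realized on one probability space, with $S$ independent of $Z$, so that almost surely, for every $\eps>0$,
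\begin{equation}\label{e:main}
\cE([-v,\infty))=\Psi(v)\big(1+O(v^{-2+\eps})\big)\qquad\text{as }v\to\infty\,.
\end{equation}
Moreover, almost surely, for every $\eps,b>0$ and uniformly in $\delta\in[v^{-b},1]$,
\begin{equation}\label{e:local}
\cE([-v,-v+\delta))=\big(\Psi(v)-\Psi(v-\delta)\big)\big(1+O(v^{-2+\eps})\big)\,.
\end{equation}
\end{thm}

In terms of the fluctuation process
\[
R(v):=\sqrt2\Big(\frac{\cE([-v,\infty))}{C_\star Z\e^{\sqrt2v}}-v-\sqrt2\log v\Big)-\Gamma\,,
\]
statement~\eqref{e:main} says that $R(v)=\Xi(v)+O(v^{-1+\eps})$. It thus contains~\eqref{e:CHL}, its almost sure version and the stable limit of~\eqref{e:MRR}, none of which is used in the proof.

The next two theorems concern only the law of $(\cE,Z)$ and involve no coupling. Let $R_t$ be defined as $R$, with $\cE_t$ in place of $\cE$.

\begin{thm}\label{t:func}
Let $\Xi$ be independent of $Z$ and let $0<u_0<u_1$. Then, in the Skorokhod topology,
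\[
\big(Z,(R(uv))_{u\in[u_0,u_1]}\big)\Longrightarrow\big(Z,(\Xi(u))_{u\in[u_0,u_1]}\big)\qquad\text{as }v\to\infty\,.
\]
The finite dimensional distributions of $(Z,(R_t(uv))_u)$ have the same limit when $t\to\infty$ and then $v\to\infty$.
\end{thm}

Although $R(v)$ is tight, it is unbounded in both directions, and on very different scales.

\begin{thm}\label{t:env}
Almost surely,
\begin{equation}\label{e:liminf}
\liminf_{v\to\infty}\big(R(v)+\log\log\log v\big)=-1\,.
\end{equation}
If $\omega:[1,\infty)\to(0,\infty)$ is non-decreasing, then almost surely
\begin{equation}\label{e:test}
\limsup_{v\to\infty}\frac{R(v)}{\omega(v)}=
\begin{cases}0&\text{if }\int_1^\infty\frac{\dd v}{v\,\omega(v)}<\infty\,,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

This gives the exact almost sure rate in~\eqref{e:CHL}. For example, the ratio there is $1+o\big(v^{-1}\log v\,(\log\log v)^{b}\big)$ if $b>1$, and this fails for $b=1$. Also, the quantity $\cE([-v,\infty))/(C_\star Z\e^{\sqrt2v})-v$, divided by $\log v$, tends to $\sqrt2$ in probability but not almost surely. Its limit inferior is $\sqrt2$ and its limit superior is infinite.

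\subsubsection{The Stable Term}
Two ingredients can be stated without reference to $\cE$. The first explains how $S$ enters. Neither $D$ nor $S_1$ is integrable, but their difference can be made square integrable.

\begin{prop}\label{p:coupling}
There is a coupling of $D$ and $S_1$ such that $\E(D-S_1)^2<\infty$ and $\E(D-S_1)=k_0$.
\end{prop}

The second describes the paths of the limiting process.

\begin{prop}\label{p:env}
Statements~\eqref{e:liminf} and~\eqref{e:test} hold with $\Xi$ in place of $R$.
\end{prop}

\subsection{Proof Outline}
We reflect and rescale, so that particles have drift $1$, branch at rate $1/2$, and are extreme when they are low. By~\cite{ABK}, the process $\cE$ is, up to a shift, the large time limit of a system started from a Poisson process of intensity $2y\e^y\dd y$ on $(0,\infty)$. If particles are stopped at $0$, this mean density is preserved exactly, and particles arrive at $0$ at mean rate $1$. The limit therefore splits into two parts. One consists of the particles whose ancestors never reached $0$. The other consists of independent BBMs started from $0$, of ages $\tau_k\approx k$.

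The first part has density close to $2z\e^z$ at a large height $z$. The $k$-th BBM contributes a density close to $2\e^zg_z(\tau_k)D_k$, where $D_k$ is the limit of its own derivative martingale. The main estimate, Lemma~\ref{l:tree}, bounds the mean error in this approximation by $\e^z(\tau_k+z^2)^{-3/2+\eps}$, after a truncation. Summing over $k$ shows that the total density is
\[
2\e^z\Big(z+\sum_{k\ge1}D_k\,g_z(\tau_k)+O(z^{-1+\eps})\Big)\,.
\]
The error is estimated in $L^p$ with $p$ close to $1$, so that the truncation costs only a small power. The same estimate applies to discrete derivatives in $z$, which gives uniformity over a dyadic range of levels. Finally, Proposition~\ref{p:coupling} lets us replace the $D_k$ by the increments of $S$.

\subsection{Context, Extensions and Open Problems}
The closest earlier results are those of~\cite{MRR,HLW1,HLW2}. The last two, like~\cite{CHL}, go through the cluster law, about which we need no information. The constant in~\cite{MRR} involves a double integral, called $g_\infty$ there. That integral evaluates to $\gamma$, and the constant then agrees with~\eqref{e:k0}. Level sets of $\cE_t$ at a depth growing with $t$ were studied to first order by Flath~\cite{Flath}.

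Several ideas in the proof are borrowed. The Poisson initial condition is the auxiliary process of~\cite{ABK}. Stopping particles at a barrier, and obtaining $1$-stable laws from the derivative martingales of their descendants, is the mechanism used by Berestycki, Berestycki and Schweinsberg~\cite{BBS} and by Maillard and Pain~\cite{MP1}. Stable integrals appear as limits in law for functionals of the front in~\cite{MP2}, and for near-critical additive martingales in the work of Chen and Pain~\cite{CP}. Lemma~\ref{l:Lp} is a version of the usual $L^p$ argument for branching martingales, see Biggins~\cite{Big}. That $D$ is attracted to a $1$-stable law is known, see~\cite{BBS,MP1}. Proposition~\ref{p:coupling} is a quantitative form of this fact. The proof of Proposition~\ref{p:env} follows the classical pattern for the envelopes of stable processes.

We do not know the true order of $R-\Xi$. We also do not treat $R_t(v)$ when $v$ grows with $t$. It would be interesting to obtain analogues for the branching random walk and the planar Gaussian free field, where the exact formulas used below are not available.

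\subsection*{Organization of the Paper}
Section~\ref{s:tools} collects the tools. The barrier decomposition is constructed in Section~\ref{s:red} and estimated in Section~\ref{s:mom}. The two propositions are proved in Section~\ref{s:props} and the three theorems in Section~\ref{s:thms}.

\section{Technical Tools}\label{s:tools}
\subsection{Branching Brownian Motion with a Barrier}
Under $\P_y$, let $N_t:=L_{t/2}$ and $X_t(x):=y+t-\sqrt2h_{t/2}(x)$ for $x\in N_t$. This is a BBM started at $y$, with variance $1$, drift $1$ and branching rate $1/2$. By~\cite{LS}, $\P_0$-almost surely,
\begin{equation}\label{e:LS}
\sum_{x\in N_t}\e^{-X_t(x)}\to0\,,\qquad\sum_{x\in N_t}X_t(x)\e^{-X_t(x)}\to D\,.
\end{equation}
For $\ell\ge0$, let $N_t^\ell$ be the set of $x\in N_t$ whose ancestral path has stayed above $-\ell$. Let $p_t$ be the centered Gaussian density of variance $t$. The transition density of Brownian motion killed at $0$ is $q_t(y,z):=p_t(z-y)-p_t(z+y)$, for $y,z>0$. It is symmetric and satisfies
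\begin{equation}\label{e:q}
q_t(y,z)\le Cyz\,t^{-3/2}\,,\qquad\int_0^\infty q_t(y,z)\,\dd z\le1\,,\qquad\int_0^\infty q_t(y,z)z\,\dd z=y\,.
\end{equation}
The many-to-one lemma and Girsanov's theorem give, for $y>-\ell$ and $F\ge0$,
\begin{equation}\label{e:m21}
\E_y\sum_{x\in N_t^\ell}\e^{-X_t(x)}F(X_t(x)+\ell)=\e^{-y}\int_0^\infty q_t(y+\ell,z)F(z)\,\dd z\,.
\end{equation}
In the same way, the times at which lines of descent first reach $-\ell$ have intensity
\begin{equation}\label{e:hit}
\e^{-(y+\ell)}g_{y+\ell}(t)\,\dd t\,.
\end{equation}
In particular, the event $\cA_\ell$ that no particle ever reaches $-\ell$ satisfies $\P_0(\cA_\ell^{\rm c})\le\e^{-\ell}$.

Under $\P_0$ and for $\ell>0$, the process $D_t^\ell:=\sum_{x\in N_t^\ell}(X_t(x)+\ell)\e^{-X_t(x)}$ is a non-negative martingale of mean $\ell$. By~\eqref{e:LS}, its limit $D^\ell$ equals $D$ on $\cA_\ell$. Hence $\P(D>x)\le\e^{-\ell}+\ell/x$, and the choice $\ell=\log x$ shows that $\E D^q<\infty$ for all $q\in(0,1)$. By the Marcinkiewicz--Zygmund law, i.i.d.\ copies $D_k$ of $D$ satisfy
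\begin{equation}\label{e:MZ}
D_1+\dots+D_n=O(n^{1+\eps})\qquad\text{almost surely.}
\end{equation}

The following inequality is our main tool for moments.

\begin{lem}\label{l:Lp}
Let $p\in[1,2]$, $\ell\ge0$ and $y>-\ell$. Let $0\le t_0<\dots<t_n$ have gaps at most $1$. Suppose that $F_0,\dots,F_n$ are measurable functions on $(0,\infty)$, each bounded by a multiple of $1+z$, with $F_{j-1}=\int q_{t_j-t_{j-1}}(\cdot,z)F_j(z)\,\dd z$. Then
\[
M_j:=\sum_{x\in N^\ell_{t_j}}\e^{-X_{t_j}(x)}F_j(X_{t_j}(x)+\ell)
\]
is a martingale, and for an absolute constant $C$,
\[
\E_y|M_n-M_0|^p\le C\e^{-y+(p-1)\ell}\sum_{j=1}^n\int_0^\infty q_{t_j}(y+\ell,z)\,\e^{-(p-1)z}|F_j(z)|^p\,\dd z\,.
\]
\end{lem}

\begin{proof}
For $x\in N^\ell_{t_{j-1}}$, let $U_x$ be the part of $M_j$ due to the descendants of $x$. Write $\E'$ for expectation given the process up to time $t_{j-1}$. By~\eqref{e:m21}, $M_j-M_{j-1}=\sum_x(U_x-\E'U_x)$, and the terms are conditionally independent. The inequality of von Bahr and Esseen~\cite{vBE} states that $\E|\sum d_i|^p\le2\sum\E|d_i|^p$ for martingale differences $d_i$. Applying it in $j$, and then conditionally in $x$, gives
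\[
\E_y|M_n-M_0|^p\le C\sum_{j=1}^n\E_y\sum_{x\in N^\ell_{t_{j-1}}}\E'|U_x|^p\,.
\]
Write $U_x=\xi_1+\dots+\xi_\nu$, where $\nu$ counts all descendants of $x$ at time $t_j$, and $\xi_i=0$ for those outside $N^\ell_{t_j}$. Then $|U_x|^p\le\nu\sum_i|\xi_i|^p$. Given the genealogy, the path of each descendant is a Brownian motion with drift $1$. Therefore
\[
\E'|U_x|^p\le\frac{\E\nu^2}{\E\nu}\,\E'\sum_i|\xi_i|^p\le C\,\E'\sum_i|\xi_i|^p\,.
\]
Summing over $x$ and using~\eqref{e:m21} completes the proof.
\end{proof}

\subsection{Heat Kernel Estimates}
By scaling, the spatial derivatives of $p_t$ satisfy
\begin{equation}\label{e:p}
|p_t^{(j)}(z)|\le C_j(t+z^2)^{-\frac{j+1}2}\,,\qquad\text{and for odd $j$,}\quad|p_t^{(j)}(z)|\le C_j|z|(t+z^2)^{-\frac{j+2}2}\,.
\end{equation}
Note that $g_z(t)=-p_t'(z)$ and $\partial_tg_z(t)=-\frac12p_t'''(z)$.

Fix an integer $A\ge2$, on which constants may depend from now on. For $V\ge2$, call a step function $\psi$ \emph{$V$-admissible} if it is supported in $[V,2V]$, if $|\psi|\le V^{2A+1}$, and if
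\begin{equation}\label{e:adm}
\Big|\int\psi(z)F(z)\,\dd z\Big|\le\sup_{[V,2V]}|F|+V\sup_{[V,2V]}|F'|\qquad\text{for all }F\in C^1\,.
\end{equation}
Given such a $\psi$ and $\ell\ge0$, define
\begin{equation}\label{e:fa}
f(t,y):=\int\psi(z)q_t(y,z+\ell)\,\dd z\,,\qquad a(t):=2\int\psi(z)g_z(t)\,\dd z\,,
\end{equation}
with $f(0,y):=\psi(y-\ell)$ and $a(0):=a(0+)=0$.

\begin{lem}\label{l:kernel}
Let $K:=2A+4$. Uniformly in $V$, $\psi$, $\ell$, $t\ge0$ and $y>0$,
\begin{gather}
|a(t)|\le C(V\wedge\sqrt t)(t+V^2)^{-3/2}\,,\qquad|a'(t)|\le CV(t+V^2)^{-5/2}\,,\label{e:a}\\
|f(t,y)-y\,a(t)|\le C(1+\ell)(1+y)^K(t+V^2)^{-3/2}\,.\label{e:f}
\end{gather}
\end{lem}

\begin{proof}
The bound on $a'$ and the bound $|a(t)|\le CV(t+V^2)^{-3/2}$ follow from~\eqref{e:p} and~\eqref{e:adm}. For $t\le V^2$, integrating $a'$ gives $|a(t)|\le CtV^{-4}\le C\sqrt t\,V^{-3}$. This proves~\eqref{e:a}.

For~\eqref{e:f}, suppose first that $y\le V/2$. At $t=0$ the left hand side vanishes. For $t>0$,
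\[
q_t(y,z+\ell)-2yg_z(t)=-\int_{-y}^y\int_0^{\ell+b}p_t''(z+w)\,\dd w\,\dd b\,.
\]
Here $z+w\ge V/2$ whenever $z\ge V$. So~\eqref{e:p} and~\eqref{e:adm} give the bound $Cy(\ell+y)(t+V^2)^{-3/2}$.

Now suppose that $y>V/2$. Use $|\psi|\le V^{2A+1}$ together with the first inequality in~\eqref{e:q} if $t\ge V^2$, and with the second otherwise. In both cases $|f(t,y)|\le C(1+\ell)y^K(t+V^2)^{-3/2}$. By~\eqref{e:a}, the same bound holds for $y|a(t)|$.
\end{proof}

\subsection{Stable Integrals}\label{ss:stable}
We use the following standard facts, see~\cite{ST,Zol}. The L\'evy measure of $S$ is $x^{-2}\dd x$ on $(0,\infty)$. The variable $S_1$ has a positive continuous density, asymptotic to $x^{-2}$ as $x\to\infty$, and $\P(|S_1|>x)\le C/x$. The variable $\sup_{s\le1}|S_s|$ has moments of all orders less than $1$, so that $S_s=O(s^{1+\eps})$ almost surely. By~\eqref{e:p}, the last integral in~\eqref{e:Xi} thus converges absolutely, is smooth in $v$, and almost surely
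\begin{equation}\label{e:Y}
Y(v)=O(v^\eps)\,,\qquad Y'(v)=O(v^{-1+\eps})\,.
\end{equation}

For $c>0$, the process $S^{(c)}_s:=c^{-2}S_{c^2s}-2s\log c$ has the law of $S$. Let $\Xi^{(c)}$ be built from it as in~\eqref{e:Xi}. Since $g_{cv}(c^2s)=c^{-2}g_v(s)$ and $\int g_v=1$,
\begin{equation}\label{e:scale}
\Xi(cv)=\Xi^{(c)}(v)\qquad\text{for all }v>0\,.
\end{equation}

If $J$ is a finite union of intervals, the Laplace transform of $\int_Jg_1\,\dd S$ at $\lambda$ is $\exp\int_J\lambda g_1\log(\lambda g_1)$. With $m:=\int_Jg_1$, this means that
\begin{equation}\label{e:piece}
\int_Jg_1\,\dd S\overset{\rm law}=mS_1+m\log m-\int_Jg_1\log g_1\,.
\end{equation}
Now $g_1$ is the density of $G^{-2}$ for a standard normal $G$, and $\E\log G^2=-\gamma-\log2$. Hence $-\int_0^\infty g_1\log g_1=\frac12\log2\pi+\frac32(\gamma+\log2)+\frac12=c_1$. So $\Xi(v)$ has the law of $S_1$ for every $v$.

Lastly, the lower tail satisfies
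\begin{equation}\label{e:left}
\P(S_1\le-x)\le\exp(-\e^{x-1})\,,\qquad-\log\P(S_1\le-x)\sim\e^{x-1}\quad\text{as }x\to\infty\,.
\end{equation}
The first statement is Chernoff's bound with $\lambda=\e^{x-1}$. The second follows by monotonicity from $\P(S_1\le-1-\log k)=\P(S_k\le-k)=\e^{-k(1+o(1))}$, which is Cram\'er's theorem.

\section{Reduction to a Stationary System with a Barrier}\label{s:red}
Our only input on $\cE$, apart from~\eqref{e:cox}, is the following result of~\cite{ABK} (Proposition~2.3 and Theorem~2.5 of the arXiv version). For continuous, compactly supported $\phi\ge0$, one has $\E\e^{-\int\phi\,\dd\cE}=\E\e^{-C(\phi)Z/C_\diamond}$, where
\[
C(\phi)=\lim_{t\to\infty}\sqrt{\tfrac2\pi}\int_0^\infty\Big(1-\E\e^{-\sum_{x\in L_t}\phi(h_t(x)-\sqrt2t-y)}\Big)y\e^{\sqrt2y}\,\dd y<\infty\,.
\]
Set $\kappa:=D/(4\sqrt\pi)=C_\star Z/(2\sqrt2)$. In the coordinates of Section~\ref{s:tools}, the result reads
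\begin{equation}\label{e:ABK}
\E\e^{-\int\phi(-\sqrt2u)\cE(\dd u)}=\E\e^{-\kappa\Lambda(\phi)}\,,\qquad
\Lambda(\phi):=\lim_{r\to\infty}\int_0^\infty\Big(1-\E_y\e^{-\sum_{x\in N_r}\phi(X_r(x))}\Big)2y\e^y\,\dd y\,.
\end{equation}

\subsection{The System in Finite Time}
Start independent copies of $X$ from the atoms of a Poisson process of intensity $2y\e^y\dd y$ on $(0,\infty)$. Fix an integer $r\ge1$, and let $\cX^r$ be the point process of all positions at time $r$. By~\eqref{e:ABK}, $\E\e^{-\int\phi\,\dd\cX^r}\to\e^{-\Lambda(\phi)}$ as $r\to\infty$.

Let $\cK^r$ be the part of $\cX^r$ whose ancestral paths stayed positive. Whenever a line of descent first reaches $0$ at a time $t\le r$, record the age $r-t$. These ages form a point process $\cT^r$ with atoms $\tau^r_1\le\tau^r_2\le\dots$. By the branching property at stopping lines~\cite{Chauvin},
\begin{equation}\label{e:Xr}
\cX^r\overset{\rm law}=\cK^r+\sum_k\sum_x\delta_{X^k_{\tau_k^r}(x)}\,,
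\end{equation}
where the $X^k$ are i.i.d.\ with law $\P_0$ and independent of $(\cK^r,\cT^r)$. The inner sum runs over the particles of $X^k$ alive at the given time.

\begin{lem}\label{l:finite}
The intensity of $\cK^r$ is $2z\e^z\dd z$, and that of $\cT^r$ is Lebesgue measure on $[0,r]$. For every interval $J\subseteq[0,r]$ and every $V$-admissible $\psi$,
\[
{\rm Var}\,\cT^r(J)\le3|J|\,,\qquad{\rm Var}\int\e^{-z}\psi(z)\,\cK^r(\dd z)\le CV^{-2}\,,
\]
where $C$ does not depend on $r$, $V$ or $\psi$.
\end{lem}

\begin{proof}
The intensities follow from~\eqref{e:m21} and~\eqref{e:hit}, because $\int_0^\infty2yq_t(y,z)\,\dd y=2z$ and $\int_0^\infty2yg_y(t)\,\dd y=1$ for all $t>0$. By Campbell's formula, each variance is the second moment of the contribution of one initial particle, integrated against $2y\e^y\dd y$.

A particle at height $z>0$ at time $u$, whose path has stayed positive, contributes to $\cT^r(J)$ on average
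\[
m(u,z)=\e^{-z}\int_Jg_z(r-u-\tau)\,\dd\tau\,,
\]
where $g_z$ vanishes at negative times. Thus $m\le\e^{-z}$ and $\int m(u,z)\,\dd u\le\e^{-z}|J|$. Decompose ordered pairs of distinct lines according to the branching event that separates them. Such events occur at rate $1/2$, and each produces $2m^2$ pairs on average. Hence
\[
{\rm Var}\,\cT^r(J)=|J|+\int_0^r\int_0^\infty2z\e^zm(u,z)^2\,\dd z\,\dd u\le|J|+|J|\int_0^\infty2z\e^{-z}\dd z=3|J|\,.
\]

For $\cK^r$, apply Lemma~\ref{l:Lp} with $p=2$, $\ell=0$, $t_j=j$ and $F_j=f(r-j,\cdot)$. The contribution of an initial particle at $y$ is $M_r$, and $\E_yM_r^2=\e^{-2y}f(r,y)^2+\E_y(M_r-M_0)^2$. After integrating in $y$ and using Lemma~\ref{l:kernel}, we find that the variance is at most
\[
C\sum_{j=0}^r\int_0^\infty z\e^{-z}f(j,z)^2\,\dd z\le C\sum_{j\ge0}V^2(j+V^2)^{-3}\le CV^{-2}\,.\qedhere
\]
\end{proof}

\subsection{The Decomposition of the Extremal Process}
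These bounds are uniform in $r$, so they pass to the limit.

\begin{lem}\label{l:rep}
There are point processes $\cK$ and $\cT=\sum_{k\ge1}\delta_{\tau_k}$ on $[0,\infty)$ with the following properties.
\begin{enumerate}
\item The intensity of $\cT$ is at most Lebesgue measure, and $\tau_k=k+O(k^{1/2+\eps})$ almost surely.
\item For every $V$-admissible $\psi$, \ $\E\big|\int\e^{-z}\psi(z)\,\cK(\dd z)-2\int z\psi(z)\,\dd z\big|\le CV^{-1}$.
\item Take $(\cK,\cT)$, $Z$ and $X^1,X^2,\dots$ independent, each $X^k$ with law $\P_0$, and put
\[
\cX:=\cK+\sum_{k\ge1}\sum_x\delta_{X^k_{\tau_k}(x)}\,.
\]
Then almost surely $\cX((-\infty,y])<\infty$ for all $y$, and
\begin{equation}\label{e:rep}
(\cE,Z)\overset{\rm law}=\Big(\sum_{z\in\cX}\delta_{(\log\kappa-z)/\sqrt2}\,,\ Z\Big)\,.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The intensities of $\cK^r$ and $\cT^r$ are locally bounded, uniformly in $r$, so the pairs $(\cK^r,\cT^r)$ are tight in the vague topology. Let $(\cK,\cT)$ be a limit along a subsequence. By Skorokhod's theorem we may assume that the convergence is almost sure. Fatou's lemma on open sets bounds the intensities of $\cK$ and $\cT$ by $2z\e^z\dd z$ and by Lebesgue measure. In particular there are no fixed atoms, so integrals of compactly supported step functions converge. Fatou's lemma and Lemma~\ref{l:finite} now give Part~2, as well as $\E(\cT(J)-|J|)^2\le3|J|$ for bounded intervals $J$.

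For an integer $n\le2^m$, the interval $[0,n)$ is a union of at most $m+1$ dyadic subintervals of $[0,2^m)$ of integer length. The lengths of all such subintervals add up to $(m+1)2^m$. By the Cauchy--Schwarz inequality,
\[
\E\max_{n\le2^m}\big(\cT([0,n))-n\big)^2\le3(m+1)^22^m\,.
\]
The Borel--Cantelli lemma gives $\cT([0,n))=n+O(n^{1/2+\eps})$. Part~1 follows, with the atoms listed in increasing order.

For Part~3, fix $y>0$. For $s\ge2$ and $\ell=2\log s$, formulas~\eqref{e:q} and~\eqref{e:m21} give
\[
\P_0\Big(\min_{x\in N_s}X_s(x)\le y\Big)\le\e^{-\ell}+\int_0^{y+\ell}\e^{z-\ell}q_s(\ell,z)\,\dd z\le s^{-2}+C\e^y\ell(y+\ell)s^{-3/2}\,,
\]
which is integrable in $s$. So the probability that some BBM of age larger than $s_0$ has a particle in $(-\infty,y]$ tends to $0$ as $s_0\to\infty$. This holds for $\cX$, and uniformly in $r$ for the right hand side of~\eqref{e:Xr}. In particular $\cX((-\infty,y])<\infty$. For each $k$ we have $\tau_k^r\to\tau_k$, and almost surely $X^k$ does not branch at time $\tau_k$. Hence the right hand side of~\eqref{e:Xr} converges to $\cX$ vaguely in probability along the subsequence, and $\E\e^{-\int\phi\,\dd\cX}=\e^{-\Lambda(\phi)}$.

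By~\eqref{e:cox}, $\E\big(\e^{-\int\phi(-\sqrt2u)\cE(\dd u)}\,\big|\,Z\big)=\e^{-\kappa\Lambda'(\phi)}$ for a deterministic functional $\Lambda'$. The exponential form of the intensity gives $\Lambda'(\phi(\cdot-b))=\e^b\Lambda'(\phi)$. Since $\lambda\mapsto\E\e^{-\kappa\lambda}$ is strictly decreasing, \eqref{e:ABK} forces $\Lambda'=\Lambda$. Therefore
\[
\E\Big(\e^{-\int\phi(z-\log\kappa)\cX(\dd z)}\,\Big|\,Z\Big)=\e^{-\kappa\Lambda(\phi)}=\E\Big(\e^{-\int\phi(-\sqrt2u)\cE(\dd u)}\,\Big|\,Z\Big)\,,
\]
which is~\eqref{e:rep}.
\end{proof}

\section{Truncated Moments of the Particle Counts}\label{s:mom}
We first compare the particles of one BBM with the limit of its derivative martingale, and then sum over all the BBMs in $\cX$.

\subsection{A Single Branching Brownian Motion}
\begin{lem}\label{l:tree}
Let $V\ge2$ and $s>0$, and set $T:=s+V^2$ and $\ell:=2\log T$. For every $V$-admissible $\psi$,
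\[
\E_0\bigg(\Big|\sum_{x\in N_s}\e^{-X_s(x)}\psi(X_s(x))-2D\int\psi(z)g_z(s)\,\dd z\Big|\ ;\ \cA_\ell\bigg)\le CT^{-3/2+\eps}\,,
\]
where $C$ depends only on $\eps$ and $A$.
\end{lem}

\begin{proof}
Recall~\eqref{e:fa}. For $u\in[0,s]$ put
\[
F_u(y):=f(s-u,y)-a(s)y\,,\qquad M_u:=\sum_{x\in N_u^\ell}\e^{-X_u(x)}F_u(X_u(x)+\ell)\,.
\]
On $\cA_\ell$, the quantity inside the absolute value equals
\begin{equation}\label{e:three}
M_0+(M_s-M_0)-a(s)(D^\ell-D_s^\ell)\,.
\end{equation}
The first term is $F_0(\ell)$, so $|M_0|\le C\ell^{K+1}T^{-3/2}$ by~\eqref{e:f}. We bound the other two in $L^p$, for a fixed $p\in(1,2]$ on which constants may depend. By~\eqref{e:q},
\begin{equation}\label{e:weight}
\int_0^\infty q_u(\ell,z)\,\e^{-(p-1)z}(1+z)^{2K}\,\dd z\le C\ell(1+u)^{-3/2}\,.
\end{equation}

Consider the second term. By~\eqref{e:f}, $|F_u(y)|\le C\ell(1+y)^K\beta(u)$, where
\[
\beta(u):=(T-u)^{-3/2}+|a(s-u)-a(s)|\,.
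\]
By~\eqref{e:a}, $\beta(u)\le CV(T-u)^{-3/2}$ for all $u\le s$. In particular $\beta$ is bounded, so $\beta^p\le C\beta$. If also $u\le T/2$, the bound on $a'$ and $V\le\sqrt T$ give $\beta(u)\le C(T^{-3/2}+uT^{-2})$. With $t_j:=j\wedge s$ for $0\le j\le\lceil s\rceil$, it follows that
\[
\sum_j\frac{\beta(t_j)^p}{(1+t_j)^{3/2}}\le C\sum_{t_j\le T/2}\frac{T^{-3/2}+t_jT^{-2}}{(1+t_j)^{3/2}}+\frac{C}{T^{3/2}}\sum_j\frac{V}{(s-t_j+V^2)^{3/2}}\le CT^{-3/2}\,.
\]
Lemma~\ref{l:Lp} and~\eqref{e:weight} now yield
\begin{equation}\label{e:second}
\E_0|M_s-M_0|^p\le C\ell^3\,T^{2(p-1)}\,T^{-3/2}\,.
\end{equation}

For the third term, apply Lemma~\ref{l:Lp} with $t_j=s+j$ and $F_j(z)=z$. By~\eqref{e:weight} and Fatou's lemma,
\[
\E_0|D^\ell-D_s^\ell|^p\le C\ell\,T^{2(p-1)}(1+s)^{-1/2}\,.
\]
By~\eqref{e:a}, $|a(s)|^p\le C|a(s)|\le C\sqrt s\,T^{-3/2}$. So the third term obeys the bound~\eqref{e:second} as well.

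The last two terms in~\eqref{e:three} therefore have $L^1$ norm at most $C\big(\ell^3T^{2(p-1)-3/2}\big)^{1/p}$. This is at most $CT^{-3/2+\eps}$ if $p$ is close enough to $1$.
\end{proof}

\subsection{All Levels at Once}
Let $D_k$ be the limit in~\eqref{e:LS} for $X^k$, and set
\[
H(z):=\sum_{k\ge1}D_k\,g_z(\tau_k)\,,\qquad z>0\,.
\]
By~\eqref{e:MZ} and $\tau_k\sim k$, the series almost surely converges locally uniformly. For each $V=2^n$ with $n\ge1$, divide $(V,2V]$ into consecutive half-open intervals of length $V^{-A}$. We call these intervals \emph{cells}.

\begin{lem}\label{l:cells}
Almost surely, as $V=2^n\to\infty$ and uniformly over the cells $I\subset(V,2V]$,
\[
\int_I\e^{-z}\cX(\dd z)=2\int_I\big(z+H(z)\big)\,\dd z+O\big(|I|V^{-1+\eps}\big)\,.
\]
\end{lem}

\begin{proof}
Consider the linear functional
\[
\Delta(\psi):=\int\e^{-z}\psi(z)\,\cX(\dd z)-2\int\big(z+H(z)\big)\psi(z)\,\dd z\,.
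\]
Let $\cG_V$ be the event that, for every $k$, no particle of $X^k$ ever reaches $-2\log(\tau_k+V^2)$. Conditioning on $\cT$ gives $\P(\cG_V^{\rm c})\le\int_0^\infty(s+V^2)^{-2}\dd s=V^{-2}$. In the same way, Lemmas~\ref{l:rep} and~\ref{l:tree} give, for $V$-admissible $\psi$,
\begin{equation}\label{e:Delta}
\E\big(|\Delta(\psi)|\,;\,\cG_V\big)\le CV^{-1}+C\int_0^\infty(s+V^2)^{-3/2+\eps}\,\dd s\le CV^{-1+2\eps}\,.
\end{equation}

List the cells of $(V,2V]$ from left to right as $I_i$, with $0\le i<V^{A+1}$. Put $\varphi_i:=V^A1_{I_i}$, and for $i\ge1$ put $\psi_i:=V^{A+1}(\varphi_i-\varphi_{i-1})$. Clearly $\varphi_0$ is $V$-admissible. So is each $\psi_i$, because
\[
\int\psi_iF=V^{A+1}\int\varphi_{i-1}(z)\big(F(z+V^{-A})-F(z)\big)\,\dd z\,.
\]
By telescoping,
\[
\max_i|\Delta(\varphi_i)|\le|\Delta(\varphi_0)|+V^{-A-1}\sum_{i\ge1}|\Delta(\psi_i)|\,.
\]
The sum has fewer than $V^{A+1}$ terms. So~\eqref{e:Delta} and Markov's inequality give
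\[
\P\Big(\max_i|\Delta(\varphi_i)|>V^{-1+3\eps}\Big)\le V^{-2}+CV^{-\eps}\,.
\]
This is summable over $V=2^n$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Proofs of the Stable Term Propositions}\label{s:props}
\subsection{Proof of Proposition~\ref{p:coupling}}\label{ss:coupling}
We expand the characteristic function of $D$ using the traveling wave equation, deduce a bound on distribution functions, and couple by quantiles. For complex $\zeta\ne0$ with ${\rm Re}\,\zeta\ge0$, let $u_\zeta(x):=1-\E\exp(-\zeta\e^{-x}D)$.

\begin{lem}\label{l:wave}
There is a real constant $k_0$ such that, for every such $\zeta$,
\[
u_\zeta(x)=\zeta(x+k_0-\log\zeta)\e^{-x}+\varrho_\zeta(x)\,,
\]
where $\varrho_\zeta$, $\varrho_\zeta'$ and $\varrho_\zeta''$ are $O(x^2\e^{-2x})$ as $x\to\infty$. Moreover, $u_\zeta$, $u_\zeta'$ and $u_\zeta''$ are bounded on the real line.
\end{lem}

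The case $\zeta=1$ shows that $k_0$ is the limit in~\eqref{e:k0}.

\begin{proof}
Let $\sigma$ be the first branching time. By~\eqref{e:LS}, $D=\e^{-X_\sigma}(D'+D'')$, where $D'$ and $D''$ are copies of $D$, independent of each other and of $X_\sigma$. So $w:=1-u_\zeta$ satisfies $w(x)=\E_0\,w(x+X_\sigma)^2$. The law of $X_\sigma$ has a two-sided exponential density, which is the Green function of $1-\partial^2-2\partial$. Since $w$ is bounded and continuous, it is $C^2$ with bounded derivatives, and $w-w''-2w'=w^2$. Equivalently, $(\e^xu_\zeta)''=\e^xu_\zeta^2$.

As $\E D^{3/4}<\infty$, we have $|u_\zeta(x)|\le C|\zeta|^{3/4}\e^{-3x/4}$. Integrating twice gives constants $\alpha_\zeta$ and $\beta_\zeta$ with
\begin{equation}\label{e:ode}
\e^xu_\zeta(x)=\alpha_\zeta x+\beta_\zeta+\int_x^\infty(z-x)\e^zu_\zeta(z)^2\,\dd z\,.
\end{equation}
Thus $u_\zeta(x)=O(x\e^{-x})$. Define $\varrho_\zeta$ as $\e^{-x}$ times the integral. Inserting the last bound in the integral and in its first two derivatives gives the claimed estimates on $\varrho_\zeta$.

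It remains to identify the constants. The branching property at time $t$ gives
\[
\E\e^{-D}=\E_0\prod_{x\in N_t}\big(1-u_1(X_t(x))\big)\,.
\]
By~\eqref{e:LS} and~\eqref{e:ode}, the product tends to $\e^{-\alpha_1D}$ as $t\to\infty$. Hence $\alpha_1=1$. Set $k_0:=\beta_1$. For real $\zeta>0$ we have $u_\zeta(x)=u_1(x-\log\zeta)$, so $\alpha_\zeta=\zeta$ and $\beta_\zeta=\zeta(k_0-\log\zeta)$. By~\eqref{e:ode} at $x=0$ and $x=1$, both coefficients are holomorphic in ${\rm Re}\,\zeta>0$ and continuous up to the boundary. The two formulas therefore hold for all $\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:coupling}]
Let $G$ be standard normal and independent of $D$. Let $F_1$ and $F_2$ be the distribution functions of $D+G$ and $S_1+k_0$. Both are continuous and strictly increasing. Writing $\xi=-i\theta$, the difference of their characteristic functions is
\[
\chi(\theta):=\e^{-\theta^2/2}\,\E\e^{i\theta D}-\exp(\xi\log\xi-k_0\xi)\,.
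\]
Apply Lemma~\ref{l:wave} with $\zeta=\mp i$ and $\theta=\pm\e^{-x}$. Near $\theta=0$, each of the two terms differs from $1+\xi\log\xi-k_0\xi$ by a function whose $j$-th derivative is $O(|\theta|^{2-j}\log^2|\theta|)$, for $j=0,1,2$. Thus $\eta(\theta):=\chi(\theta)/(i\theta)$ satisfies
\[
|\eta^{(j)}(\theta)|\le C|\theta|^{3/4-j}\qquad\text{for }0<|\theta|\le1\text{ and }j=0,1,2\,.
\]
These three functions also decay exponentially at infinity. This follows from the last part of the lemma and from $|\exp(\xi\log\xi)|=\e^{-\pi|\theta|/2}$.

By Fourier inversion, $F_2(x)-F_1(x)=\frac1{2\pi}\int\e^{-i\theta x}\eta(\theta)\,\dd\theta$. Let $x\ge1$. We bound the integral over $|\theta|\le1/x$ directly and integrate by parts twice on the rest. Every resulting term is $O(x^{-7/4})$, so
\[
|F_1(x)-F_2(x)|\le Cx^{-7/4}\,.
\]
Since $F_2'(x)\sim x^{-2}$, there are constants $C'$ and $x_0$ such that
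\[
F_1(x-C'x^{1/4})<F_2(x)<F_1(x+C'x^{1/4})\qquad\text{for }x\ge x_0\,.
\]

Define the coupling by $S_1+k_0:=F_2^{-1}(F_1(D+G))$, and let $\Theta:=D+G-S_1-k_0$. On the event $\{S_1+k_0\ge x_0\}$ we have $\Theta^2\le C(S_1+k_0)^{1/2}$, which is integrable. On its complement, $D+G$ and $S_1$ are both bounded above by a constant, and their negative parts have all moments. So $\E\Theta^2<\infty$. Finally, by dominated convergence,
\[
\E\Theta=\lim_{\theta\to0}\E\Big(\e^{i\theta(S_1+k_0)}\,\frac{\e^{i\theta\Theta}-1}{i\theta}\Big)=\lim_{\theta\to0}\eta(\theta)=0\,.
\]
The proposition follows, since $D-S_1=k_0+\Theta-G$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:env}}
We begin with a decomposition that controls $\Xi$ on each interval $[\e^n,\e^{n+1}]$. By~\eqref{e:scale}, the process $v\mapsto\Xi(\e^nv)$ is built from $S^{(\e^n)}$. Write
\[
\Xi(\e^nv)=P_n(v)+W_n(v)\,,\qquad v\in[1,\e]\,,
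\]
where $P_n(v)$ is the integral of $g_v$ against the jumps of $S^{(\e^n)}$ that are larger than $1$. Then $P_n\ge0$, and $P_n(v)/v$ is non-increasing because $g_v(s)/v$ is.

Removing these jumps leaves a L\'evy process with bounded jumps. Its $L^q$ norm at time $s$ is at most $C_q(1+s)$, for every $q\ge1$. By~\eqref{e:Xi}, \eqref{e:p} and Minkowski's inequality, $B_n:=\sup_{[1,\e]}(|W_n|+|W_n'|)$ has all moments. Its law does not depend on $n$, so almost surely
\begin{equation}\label{e:B}
B_n=o(n^\eta)\qquad\text{for every }\eta>0\,.
\end{equation}

\begin{proof}[Proof of~\eqref{e:test} for $\Xi$]
The integral converges if and only if $\sum_n1/\omega(\e^n)$ does. We have
\[
\sup_{v\in[1,\e]}|\Xi(\e^nv)|\le\e P_n(1)+B_n\le\e|\Xi(\e^n)|+(\e+1)B_n\,,
\]
so this supremum exceeds $x$ with probability at most $C/x$. In the convergent case, the Borel--Cantelli lemma gives $\Xi(v)/\omega(v)\to0$.

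In the divergent case, put $\omega_n:=\omega(\e^n)\vee n$. Cauchy's condensation test shows that $\sum_n1/\omega_n=\infty$. Fix $b\ge1$. The events that $S$ has a jump larger than $b\e^{2n}\omega_n$ during $(\e^{2n},2\e^{2n}]$ are independent and have probabilities $1-\e^{-1/(b\omega_n)}$. So infinitely many of them occur. On the $n$-th event, $P_n(1)\ge b\omega_n\min_{[1,2]}g_1$. By~\eqref{e:B}, $\limsup_n\Xi(\e^n)/\omega_n\ge cb$, and $b$ is arbitrary.
\end{proof}

\begin{proof}[Proof of~\eqref{e:liminf} for $\Xi$]
Fix $\eta\in(0,1)$. For the lower bound, take a grid in $[1,\e]$ which contains both endpoints, has mesh at most $n^{-\eta/2}$, and has $O(n^{\eta/2})$ points. By~\eqref{e:left}, at each grid point $v'$,
\[
\P\big(\Xi(\e^nv')\le-1-\eta-\log\log n\big)\le n^{-1-\eta}\,.
\]
So almost surely, for large $n$, none of these events occurs. Suppose that $v\in[1,\e]$ and $\Xi(\e^nv)\le0$, and let $v'\ge v$ be the next grid point. Then $P_n(v)\le B_n$ and $P_n(v')\le(v'/v)P_n(v)$. Hence $\Xi(\e^nv')\le\Xi(\e^nv)+2n^{-\eta/2}B_n$. By~\eqref{e:B}, the limit inferior is at least $-1-\eta$.

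For the upper bound, let $v_n:=\exp(n^{1+\eta})$ and $J_n:=(\e^{-n^\eta},\e^{n^\eta})$. Write
\[
\Xi(v_n)=U_n+U_n'\,,\qquad U_n:=\int_{J_n}g_1\,\dd S^{(v_n)}-c_1\,,\qquad U_n':=\int_{J_n^{\rm c}}g_1\,\dd S^{(v_n)}\,.
\]
The intervals $v_n^2J_n$ are disjoint, so the $U_n$ are independent. Also $\int_{J_n^{\rm c}}g_1(1+|\log g_1|)\le C\e^{-n^\eta/4}$, so~\eqref{e:piece} gives $\sum_n\P(|U_n'|>\eta)<\infty$.

Put $x_n:=1-\eta+\log\log\log v_n$. By~\eqref{e:left},
\[
\P\big(\Xi(v_n)\le-x_n\big)=n^{-(1+\eta)\e^{-\eta}+o(1)}\,,
\]
which is not summable. Hence $\sum_n\P(U_n\le-x_n+\eta)=\infty$. The two Borel--Cantelli lemmas show that $\Xi(v_n)\le-x_n+2\eta$ infinitely often. So the limit inferior is at most $-1+3\eta$. Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\section{Proofs of the Extreme Level Set Theorems}\label{s:thms}
\subsection{The Expansion}
We work in the setting of Lemma~\ref{l:rep}, with $\cE$ given by the right hand side of~\eqref{e:rep}. Extend the coupling in Proposition~\ref{p:coupling} to a coupling of $D$ with the path $(S_s)_{s\le1}$. For each $k$, use independent additional randomness to sample $(S_{k-1+s}-S_{k-1})_{s\le1}$ from the corresponding conditional law given $D_k$. The resulting pairs are i.i.d. So $S$ has the required law and is independent of $Z$. The variables $D_k-(S_k-S_{k-1})-k_0$ are i.i.d., centered and square integrable.

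\begin{lem}\label{l:H}
Almost surely, $H(z)=k_0+Y(z)+O(z^{-1+\eps})$ as $z\to\infty$.
\end{lem}

\begin{proof}
Let $Q_s:=\sum_{\tau_k\le s}D_k$, $\bar Q_s:=\sum_{k\le s}D_k$ and $\tilde S_s:=S_s+k_0s$. We compare these functions in $L^1([0,T])$ as $T\to\infty$. By Part~1 of Lemma~\ref{l:rep} and~\eqref{e:MZ},
\[
\int_0^T|Q_s-\bar Q_s|\,\dd s\le\sum_{k:\,k\wedge\tau_k\le T}D_k|\tau_k-k|=O(T^{3/2+\eps})\,.
\]
By the law of the iterated logarithm, $\bar Q_s-\tilde S_{\lfloor s\rfloor}=O(s^{1/2+\eps})$. By the Marcinkiewicz--Zygmund law,
\[
\int_0^T|\tilde S_s-\tilde S_{\lfloor s\rfloor}|\,\dd s\le\sum_{0\le k\le T}\ \sup_{s\le1}|\tilde S_{k+s}-\tilde S_k|=O(T^{1+\eps})\,.
\]
Altogether, $\int_0^T|Q_s-\tilde S_s|\,\dd s=O(T^{3/2+\eps})$.

Integration by parts and~\eqref{e:p} give
\[
|H(z)-k_0-Y(z)|=\Big|\int_0^\infty(Q_s-\tilde S_s)\,\partial_sg_z(s)\,\dd s\Big|\le Cz\int_0^\infty\frac{|Q_s-\tilde S_s|}{(s+z^2)^{5/2}}\,\dd s\,.
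\]
Split the last integral at the points $2^jz^2$, $j\ge0$. The right hand side is then of order at most $z\sum_{j\ge0}(2^jz^2)^{-1+\eps}=O(z^{-1+2\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The construction of $\cX$ and $S$ does not depend on $A$ or $\eps$. So it is enough to fix $\eps$ and $b$, and we take an integer $A\ge b+2$. Let $\mu(z):=2\e^z(z+k_0+Y(z))$. On a cell $I\subset(V,2V]$ the function $\e^z$ varies by a factor $1+O(V^{-2})$. Lemmas~\ref{l:cells} and~\ref{l:H}, with~\eqref{e:Y}, therefore give
\[
\cX(I)=\int_I\big(\mu(z)+O(\e^zz^{-1+\eps})\big)\,\dd z\,,
\]
almost surely and uniformly over all cells. A cell within distance $2$ of $y$ has mass $O(\e^yy^{1-A})$ under both $\cX$ and $\mu(z)\,\dd z$. Summing over cells, and bounding separately those that contain an endpoint, we obtain
\begin{align}
\cX((-\infty,y])&=\int_1^y\mu(z)\,\dd z+O(\e^yy^{-1+\eps})\,,\label{e:X1}\\
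\cX((y',y])&=\int_{y'}^y\mu(z)\,\dd z+O\big((y-y')\e^yy^{-1+\eps}+\e^yy^{-1-b}\big)\,,\label{e:X2}
\end{align}
uniformly in $y'\in[y-2,y]$.

Put $y(v):=\sqrt2v+\log\kappa$, so that $\cE([-v,\infty))=\cX((-\infty,y(v)])$. By~\eqref{e:Y} and~\eqref{e:scale},
\[
Y(y(v))=Y(\sqrt2v)+O(v^{-1+\eps})=\Xi^{(\sqrt2)}(v)+2\log v+\log2+c_1+O(v^{-1+\eps})\,.
\]
The definitions give $2\sqrt2\kappa=C_\star Z$ and $\log\kappa+k_0+\log2+c_1=\Gamma+1$. Hence
\[
\sqrt2\,\mu(y(v))=C_\star Z\e^{\sqrt2v}\Big(\sqrt2v+2\log v+\Gamma+\Xi^{(\sqrt2)}(v)+1+O(v^{-1+\eps})\Big)\,.
\]
Take $S^{(\sqrt2)}$ as the stable process in the theorem, and define $\Psi$ from it. By~\eqref{e:Y}, the right hand side above is $\Psi'(v)+O(\e^{\sqrt2v}v^{-1+\eps})$. Changing variables in~\eqref{e:X1} and~\eqref{e:X2} now gives, for $\delta\in[v^{-b},1]$,
\begin{align*}
\cE([-v,\infty))&=\Psi(v)+O(\e^{\sqrt2v}v^{-1+\eps})\,,\\
\cE([-v,-v+\delta))&=\Psi(v)-\Psi(v-\delta)+O(\delta\e^{\sqrt2v}v^{-1+\eps})\,.
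\end{align*}
Both $\Psi(v)$ and $\Psi'(v)/\sqrt2$ are asymptotic to $C_\star Zv\e^{\sqrt2v}$, so~\eqref{e:main} and~\eqref{e:local} follow.
\end{proof}

\subsection{The Functional Limit and the Envelopes}
\begin{proof}[Proof of Theorem~\ref{t:func}]
In the coupling of Theorem~\ref{t:main}, $\sup_{u\ge u_0}|R(uv)-\Xi(uv)|\to0$ almost surely. By~\eqref{e:scale} and independence, $(Z,(\Xi(uv))_u)$ has the law of $(Z,\Xi)$ for every $v$. This proves the first statement.

By~\eqref{e:cox} and $Z_t\to Z$, we have $(\cE_t,Z)\Rightarrow(\cE,Z)$. The process $\cE$ has no fixed atoms, and $\max_{x\in L_t}h_t(x)-m_t$ is tight~\cite{Bramson}. So the finite dimensional distributions of $(Z,R_t)$ converge to those of $(Z,R)$ as $t\to\infty$, and the second statement follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:env}]
Both claims depend only on the law of $(\cE,Z)$, so we may use the coupling of Theorem~\ref{t:main}. There $R(v)-\Xi(v)\to0$ almost surely, and Proposition~\ref{p:env} gives the result.
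\end{proof}

\end{document}
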